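\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ralg}{\R_{\mathrm{alg}}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\rad}{{\mathfrak r}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\inv}{^{-1}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gau}{Gau}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
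\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exem}[theo]{Example}

\title[The diffeomorphism groups of Lie foliations]
{The diffeomorphism groups of Lie foliations: a general formula and the groups that occur}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the diffeomorphism group of the diffeological space $G/H$ for an arbitrary subgroup $H$ of a connected Lie group $G$, and hence that of the space of leaves of every Lie foliation on a compact manifold. This removes all the hypotheses on the subgroup from a formula of G.~Hector, E.~Mac\'{\i}as-Virg\'os and A.~Sotelo-Armesto. We then determine which groups of components occur when the leaves are dense: they are exactly the recursively presented groups. In fact there are one compact connected Lie group $G$ and one closed manifold $M$ such that, for every recursively presented group $Q$, some Lie foliation of $M$ with dense leaves has transverse diffeomorphism group $G\times Q$. For dense linear foliations on tori one obtains exactly the unit groups of orders.
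\end{abstract}

\maketitle

\section{Introduction}

The quotient of a Lie group $G$ by a non-closed subgroup may have a trivial topology, but as a diffeological space it retains much information. G.~Hector, E.~Mac\'{\i}as-Virg\'os and A.~Sotelo-Armesto \cite{HMS} proved that
$$\Diff(G/\Gamma)\cong(\Aut_\Gamma(G)\ltimes G)/\Gamma$$
when $G$ is simply connected and the subgroup $\Gamma$ is dense and totally disconnected. Our first result (Theorem \ref{FORMULA}) describes $\Diff(G/H)$ for every subgroup $H$ of every connected Lie group.

The space of leaves $M/\F$ of a Lie foliation on a compact manifold is a quotient of this kind. When the leaves are dense, the formula shows that the identity component of $\Diff(M/\F)$ consists of translations, but it leaves the group of components $\pi_0\Diff(M/\F)$ undetermined. That group was computed for some families of linear foliations on tori by P.~Donato and P.~Iglesias \cite{DI}, by P.~Iglesias and G.~Lachaud \cite{IL}, and in \cite{HMS}; in all those cases it is $\Z_2\times\Z^r$. More recently, D.~Miyamoto \cite{MIY} showed that the space of leaves of a Riemannian foliation determines its holonomy groupoid up to Morita equivalence, and V.~Chatyrko and D.~Shakhmatov \cite{CS} studied which linear groups are automorphism groups of dense subgroups of $\R^n$. These works do not say which groups $\pi_0\Diff(M/\F)$ can be.

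In this paper we answer that question. Our main result (Theorem \ref{MAIN}) is that \emph{a group is isomorphic to $\pi_0\Diff(M/\F)$ for some Lie foliation with dense leaves on a compact manifold if and only if it is recursively presented}. All these groups occur on a single manifold and with a single structural Lie algebra, the whole diffeomorphism group being then a direct product $G\times Q$. We also compute the diffeomorphism group of every linear foliation on a torus, and show that the dense ones give exactly the unit groups of orders (Theorem \ref{LINEAR}). The realization part of the main result is close in spirit to the work of I.~Bumagin and D.~Wise \cite{BW} and A.~Logan \cite{LOGAN} on outer automorphism groups of abstract groups; we compare them in Section \ref{REAL}.

\section{Diffeological spaces}

We follow the terminology of \cite{IZ}. The plots of a quotient space are the maps which locally lift to plots. A family $t\mapsto\varphi_t$ of diffeomorphisms of $X$ is a plot of $\Diff(X)$ if $(t,x)\mapsto\varphi_t(x)$ is smooth. For a diffeological group $D$, we write $\pi_0D$ for its quotient by the subgroup of elements joined to the identity by a smooth path.

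If $\Gamma$ is a subgroup of a diffeological group $L$, then $\Aut_\Gamma(L)$ is the group of automorphisms $\theta$ of the diffeological group $L$ such that $\theta(\Gamma)=\Gamma$. Its quotient by the conjugations by elements of $\Gamma$ is denoted $\Out_\Gamma(L)$.

Every subgroup of a Lie group has a canonical Lie group structure. We need this fact in the following form.

\begin{prop}[{\cite[III, \S4.5]{BOU}}]\label{BOURBAKI}
Any subgroup $H$ of a Lie group $G$ contains an analytic subgroup $H^\circ$, with Lie algebra $\h$, such that the following conditions are equivalent for a smooth map $c\colon N\to G$ defined on a connected manifold:
\begin{enumerate}
\item $c(N)$ lies in one coset $gH$;
\item the form $c\inv dc$ takes its values in $\h$;
\item $c(N)$ lies in one coset $gH^\circ$.
\end{enumerate}
\end{prop}

The algebra $\h$ is invariant under $\Ad H$. So $H^\circ$ is normal in the closure of $H$; for dense subgroups this observation is exploited in \cite{CZ}. If $H$ is countable, or more generally totally disconnected, then $H^\circ$ is trivial.

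\section{Homogeneous spaces and covering maps}

Let $H$ be any subgroup of a connected Lie group $G$. Replacing $G$ by its universal cover and $H$ by its preimage does not change the diffeological space $G/H$, so we suppose that $G$ is simply connected. Let $K$ be the closure of $H$ and put
$$X=G/H,\qquad P=G/H^\circ,\qquad B=G/K,\qquad L=K/H^\circ,\qquad \Gamma=H/H^\circ.$$
Then $B$ is a manifold, and $L$ is a diffeological group which acts freely on $P$ on the right, with $P/L=B$ and $P/\Gamma=X$. The local sections of $G\to B$ make $\pi\colon P\to B$ a principal $L$-bundle. If $\pi(p)=\pi(p')$, we write $p\backslash p'$ for the element $k\in L$ with $p'=pk$. It depends smoothly on $(p,p')$, as one sees by lifting locally to $G$. When $H^\circ$ is trivial, $P\to B$ is the ordinary principal bundle $G\to G/K$.

\subsection{Lifting of maps}
The next lemma is an instance of diffeological covering theory \cite{IZ}; for totally disconnected subgroups it is proved in \cite{HMS}.

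\begin{lemm}\label{LIFT}
Let $N$ be a connected manifold and $U$ an open ball of some $\R^n$, $n\geq0$.
\begin{enumerate}
\item Two smooth maps $N\to P$ with the same projection to $X$ differ by the action of a single element of $\Gamma$.
\item Every smooth map $U\times X\to X$ lifts to a smooth map $U\times P\to P$, unique up to the action of an element of $\Gamma$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Local lifts to $G$ of the two maps differ by a smooth map with values in $H$. By Proposition \ref{BOURBAKI}, its class in $\Gamma$ is locally constant.

(2) By (1), the germs of local lifts to $P$ of the composite $U\times G\to U\times X\to X$ form a covering space of $U\times G$. As $U\times G$ is simply connected, there is a global lift $U\times G\to P$, unique up to $\Gamma$. On each connected manifold $\{t\}\times gH^\circ$ its projection to $X$ is constant, so the lift itself is constant there, again by (1). Hence it factors through $U\times P$.
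\end{proof}

\subsection{Extension by density}
The group $L$ need not be Hausdorff, so identities cannot be extended from $\Gamma$ to $L$ by continuity. The following lemma is a substitute.

\begin{lemm}\label{DENSITY}
Let $N$ be a connected manifold and $\delta\colon N\times K\to L$ a smooth map. If $\delta(\cdot,k)$ is constant for every $k\in H$, then it is constant for every $k\in K$.
\end{lemm}

\begin{proof}
Let $c\colon N'\times K'\to K$ be a local lift of $\delta$, with $N'$ and $K'$ open and $N'$ connected. By Proposition \ref{BOURBAKI}, the form $c(\cdot,k)\inv dc(\cdot,k)$ takes its values in $\h$ when $k\in H\cap K'$. This is a closed condition on $k$, so it holds for all $k\in K'$. By the same proposition, $\delta(\cdot,k)$ is constant on $N'$.
\end{proof}

\section{The diffeomorphism group}

Let $\A$ be the group of diffeomorphisms $\varphi$ of $P$ for which there is $\theta\in\Aut_\Gamma(L)$ with
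\begin{equation}\label{EQUIV}
\varphi(pk)=\varphi(p)\theta(k),\qquad p\in P,\ k\in L.
\end{equation}
Such a $\varphi$ determines $\theta$ and induces a diffeomorphism $f$ of $B$. The right translations by elements of $\Gamma$ form a normal subgroup of $\A$, which we still call $\Gamma$. The gauge group $\Gau(P)$ is the subgroup where $f=\id$ and $\theta=\id$.

\begin{theo}\label{FORMULA}
For every subgroup $H$ of $G$, the group $\Diff(G/H)$ is a diffeological group, isomorphic to $\A/\Gamma$. There is an exact sequence
$$1\to\Gau(P)/(\Gamma\cap Z(L))\to\Diff(G/H)\to\Diff(B)\times\Out_\Gamma(L).$$
A pair $(f,[\theta])$ is in the image of the last map if and only if the principal $L$-bundles $f^*P$ and $P\times_\theta L$ are isomorphic. This is the case for $(f,1)$ whenever $f$ is isotopic to the identity.
\end{theo}

The essential point of the proof is the next lemma.

\begin{lemm}\label{THETA}
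Let $(\varphi_t)_{t\in U}$ be a smooth family of maps $P\to P$, parametrized by a ball, each of which induces a map $X\to X$. Then it covers a smooth family of maps $f_t\colon B\to B$. Moreover all the $\varphi_t$ satisfy \eqref{EQUIV} for one and the same smooth endomorphism $\theta$ of $L$, and $\theta(\Gamma)\subset\Gamma$.
\end{lemm}

\begin{proof}
Write $[g]$ for the class of $g$ modulo $H^\circ$. The map $(t,g)\mapsto\pi\varphi_t([g])$ is a smooth map between manifolds and is invariant under right translation by $H$. It is therefore invariant under $K$, which gives $f_t$. We can now define a smooth map $\delta\colon U\times G\times K\to L$ by
$$\delta(t,g,k)=\varphi_t([g])\backslash\varphi_t([gk]).$$
For $k\in H$ it is a constant element of $\Gamma$, by Lemma \ref{LIFT}(1). By Lemma \ref{DENSITY} it is independent of $(t,g)$ for every $k\in K$. It depends only on $[k]$, and we call it $\theta([k])$. Then \eqref{EQUIV} holds, and $\theta$ is a morphism because the action of $L$ is free.
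\end{proof}

\begin{proof}[Proof of Theorem \ref{FORMULA}]
Every element of $\A$ induces a diffeomorphism of $X$. Conversely, take a diffeomorphism of $X$, and lift it and its inverse to maps $\varphi,\psi\colon P\to P$. The composites $\varphi\psi$ and $\psi\varphi$ lift the identity, so they are right translations by elements of $\Gamma$. Thus $\varphi$ is a diffeomorphism, and Lemma \ref{THETA}, applied to $\varphi$ and $\varphi\inv$, gives $\varphi\in\A$. So $\A\to\Diff(X)$ is onto. By Lemma \ref{LIFT}(2), its kernel is $\Gamma$ and plots lift locally through it. Hence $\A/\Gamma\to\Diff(X)$ is a diffeomorphism.

Composition in $\A$ is clearly smooth; let us check inversion. Let $\varphi_t$ be a plot defined on a ball, with $f_t$ and $\theta$ as in Lemma \ref{THETA}. By the inverse function theorem, $f_t\inv$ is a smooth family. Along any plot $(t,p)$ of $U\times P$ we can therefore choose, locally and smoothly, a point $p_0\in P$ over $f_t\inv(\pi(p))$. Then
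$$\varphi_t\inv(p)=p_0\,\theta\inv\bigl(\varphi_t(p_0)\backslash p\bigr)$$
is smooth. So $\A$ and $\A/\Gamma$ are diffeological groups.

The morphism $\varphi\mapsto(f,\theta)$ sends the right translation by $\gamma$ to the pair formed by $\id$ and the conjugation by $\gamma\inv$. This gives the exact sequence. An element $\varphi\in\A$ over $(f,\theta)$ is the same thing as an isomorphism $P\times_\theta L\to f^*P$, through $[p,k]\mapsto\varphi(p)k$. Finally, an isotopy of $B$ lifts to automorphisms of the principal $K$-bundle $G\to B$ by parallel transport for any connection, and these descend to $P$.
\end{proof}

\begin{coro}\label{DENSE}
If $H$ is dense, then $L=G/H^\circ$ is a simply connected Lie group and
$$\Diff(G/H)\cong(\Aut_\Gamma(L)\ltimes L)/\Gamma.$$
The identity component consists of the left translations, and $\pi_0\Diff(G/H)\cong\Out_\Gamma(L)$.
\end{coro}

\begin{proof}
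A normal analytic subgroup of a simply connected Lie group is closed, with simply connected quotient. Here $P=L$, and \eqref{EQUIV} says that $\varphi(k)=\varphi(e)\theta(k)$. By Lemma \ref{THETA}, $\theta$ is locally constant along plots.
\end{proof}

For $H^\circ$ trivial this isomorphism is the formula of \cite{HMS}. If $H$ is not dense, then $\dim B>0$ and Theorem \ref{FORMULA} shows that $\Diff(G/H)$ is infinite dimensional.

\section{Lie foliations}

A $\g$-Lie foliation $\F$ on a manifold $M$ is the kernel of a nonsingular $\g$-valued $1$-form satisfying the Maurer--Cartan equation. We always suppose that $M$ is compact, connected and without boundary. Let $G$ be the simply connected group with Lie algebra $\g$. By Fedida's theorem \cite{MOLINO}, the space of leaves $M/\F$ is diffeomorphic to $G/\Gamma$, where the holonomy group $\Gamma\subset G$ is a quotient of $\pi_1(M)$; see \cite{HMS}. In particular $\Gamma$ is finitely generated. It is dense if and only if the leaves are dense.

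Theorem \ref{FORMULA} applies to every such foliation, with $P=G$ and $L=K=\overline\Gamma$. The base $B$ is the manifold of leaf closures. In the solvable case, the condition on bundles becomes a condition on fundamental groups.

\begin{coro}
Suppose that $G$ is solvable, and let $K_0$ be the identity component of $K$. A pair $(f,[\theta])\in\Diff(B)\times\Out_\Gamma(K)$ comes from $\Diff(M/\F)$ if and only if $f$ and $\theta$ induce the same outer automorphism of $\pi_1(B)=K/K_0$.
\end{coro}

\begin{proof}
The condition says that $f$ has a $\theta$-equivariant lift to the universal cover $G/K_0$ of $B$, so it is necessary. Given such a lift, the $\theta$-equivariant maps $G\to G$ over it are the sections of a bundle over $B$ with fibre $K_0$. A section exists, because connected subgroups of a simply connected solvable Lie group are contractible.
\end{proof}

\subsection{Linear foliations on the torus}
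The holonomy group of a linear foliation of codimension $n$ on a torus is a finitely generated subgroup $\Gamma$ which spans $\R^n$. Its closure is isomorphic to $\R^a\times\Z^b$, with $a+b=n$. Lifting a basis of $\Z^b$ to $\Gamma$, we get coordinates in which $\Gamma=\Gamma_0\times\Z^b$, with $\Gamma_0$ dense in $\R^a$. So $M/\F=(\R^a/\Gamma_0)\times T^b$; compare \cite{BP}.

By an \emph{order} we mean a ring with unit whose additive group is free abelian of finite rank. The ring
$$\OO_\F=\{A\in\End(\R^a)\colon A\Gamma_0\subset\Gamma_0\}$$
embeds in $\End(\Gamma_0)$, so it is an order.

\begin{theo}\label{LINEAR}
For every linear foliation $\F$ on a torus $M$,
$$\Diff(M/\F)\cong C^\infty(T^b,\R^a/\Gamma_0)\rtimes\bigl(\OO_\F^\times\times\Diff(T^b)\bigr).$$
If the leaves are dense, this group is $(M/\F)\rtimes\OO_\F^\times$. Every order of rank $n\geq1$ is isomorphic to $\OO_\F$ for some linear foliation with dense leaves on $T^{2n}$.
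\end{theo}

\begin{proof}
An element $\theta\in\Aut_\Gamma(K)$ restricts on $K_0=\R^a$ to some $A\in\OO_\F^\times$. By \eqref{EQUIV}, every diffeomorphism of $M/\F$ therefore has the form $(x,y)\mapsto(Ax+u(y),f(y))$, with $u\colon T^b\to\R^a/\Gamma_0$ smooth and $f\in\Diff(T^b)$. All such maps are diffeomorphisms, and this proves the formula.

Let $\OO$ be an order with basis $e_1,\dots,e_n$, and let $V=\OO\otimes\R$. Choose $t=\sum t_ie_i\in V$ with the $t_i$ algebraically independent over $\Q$. The $V$-valued form $dx+(dy)t$ defines a linear foliation $\F$ on $(V/\OO)^2$, with holonomy group $\Gamma=\OO+\OO t$. This sum is direct: if $y\in\OO$ and $yt\in\OO$, then $ye_i=0$ for all $i$, so $y=0$. Similarly, a linear form $\lambda$ on $V$ with $\lambda(\Gamma)\subset\Z$ satisfies $\lambda(ye_i)=0$ for all $y\in\OO$ and all $i$, so $\lambda=0$. By Kronecker's theorem, $\Gamma$ is dense.

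Let $R_t$ be the right multiplication by $t$, and let $A\in\OO_\F$. Then $A=A_1+R_tA_2$ and $AR_t=A_3+R_tA_4$, where the $A_j$ are additive endomorphisms of $\OO$. Hence
$$A_1R_t+R_tA_2R_t=A_3+R_tA_4.$$
By algebraic independence, this is an identity of polynomials in $t$. Separating degrees, we get $R_vA_2R_v=0$ and $A_1R_v=R_vA_4$ for all $v\in V$. Taking $v=1$ gives $A_2=0$ and $A_1=A_4$. So $A=A_1$ commutes with all right multiplications, and it is the left multiplication by an element of $\OO$. Conversely, these left multiplications preserve $\Gamma$.
\end{proof}

\begin{rema}
The codimension one foliations of \cite{DI,IL} have orders in real number fields, and the rigid non-quadratic foliations of \cite{HMS} have $\OO_\F=\Z$. The last assertion of the theorem is a real analogue of the realization of algebras as endomorphism algebras of complex tori by F.~Oort and Yu.~Zarhin \cite{OZ}.
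\end{rema}

\subsection{The groups that occur}
A group is \emph{recursively presented} if it has a presentation with a finite or infinite sequence of generators and a recursively enumerable set of relators. We do not require it to be finitely generated.

\begin{theo}\label{MAIN}
\begin{enumerate}
\item For every Lie foliation $\F$ with dense leaves on a compact manifold $M$, the group $\pi_0\Diff(M/\F)$ is recursively presented.
\item There are a compact connected Lie group $G$ with trivial centre and a closed surface $\Sigma$ with the following property. For every recursively presented group $Q$, the manifold $M=\Sigma\times G$ carries a $\g$-Lie foliation $\F$ with dense two-dimensional leaves such that
$$\Diff(M/\F)\cong G\times Q$$
as diffeological groups, where $Q$ is discrete.
\end{enumerate}
\end{theo}

Part (1) is proved in Section \ref{REC} and part (2) in Section \ref{REAL}.

\begin{exem}
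On the one manifold $\Sigma\times G$, the group $\pi_0\Diff(M/\F)$ can be trivial, the additive group $\Q$, or any finitely presented group, for instance one with unsolvable word problem. On the other hand, only countably many groups occur on all compact manifolds together. So most two-generator groups never occur.
\end{exem}

\section{Recursive presentations}\label{REC}

In this section $G$ is a simply connected Lie group, and $\gamma=(\gamma_1,\dots,\gamma_r)$ generates a dense subgroup $\Gamma$. By Corollary \ref{DENSE}, we must show that $\Out_\Gamma(G)$ is recursively presented. No computability is assumed of $\g$ or of the $\gamma_i$, and $G$ need not be linear. The algorithms below depend on a finite amount of information about $(G,\gamma)$, fixed once and for all.

For an $r$-tuple $w$ of group words in $r$ letters, let $w(\gamma)\in\Gamma^r$ be its value at $\gamma$. Call a pair $(w,w')$ \emph{admissible} if there is $\theta\in\Aut(G)$ such that
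\begin{equation}\label{ADM}
\theta(\gamma)=w(\gamma),\qquad\theta\inv(\gamma)=w'(\gamma).
\end{equation}
The automorphisms so obtained are exactly the elements of $\Aut_\Gamma(G)$. We shall enumerate the admissible pairs by testing \eqref{ADM} first in a linear representation and then in the semisimple quotient of $G$.

\subsection{The linear part}
The next lemma is a variant of the usual proof of Ado's theorem.

\begin{lemm}\label{ADO}
There is a finite dimensional associative algebra $E$ with unit, containing $\g$ as a Lie subalgebra and generated by it, such that:
\begin{enumerate}
\item every automorphism of $\g$ extends to $E$;
\item the morphism $\rho\colon G\to E^\times$ integrating $\g\subset E$ is injective on the radical $\Rad G$.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $\rad$ be the radical and $\n$ the largest nilpotent ideal of $\g$. By Ado's theorem \cite[I, \S7.3]{BOU}, $\g$ has a faithful representation in which $\n$ acts by nilpotent operators. Add to it a faithful representation of $\g/[\g,\g]$ by nilpotent operators, and call the sum $\tau$. An element of $\Rad G$ killed by the corresponding representation of $G$ lies in $\Rad G\cap[G,G]=\exp[\g,\rad]$. Since $[\g,\rad]\subset\n$, this element is trivial.

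Let $I_0$ be the kernel of $\tau$ in the enveloping algebra $U(\g)$, and let $I_1$ be the two-sided ideal generated by $I_0$ and $\n$. As $\n$ kills the composition factors of $\tau$, we have $I_1^m\subset I_0$ for some $m$. Every derivation of $\g$ sends $\rad$ into $\n$ \cite[I, \S5.5]{BOU}, so it induces an inner derivation of the reductive algebra $\g/\n$. Hence $I_1$ is invariant under the identity component of $\Aut(\g)$. This real algebraic group has finitely many components, so the intersection $I_2$ of all the translates of $I_1$ has finite codimension. So has $I_2^m$, because $U(\g)$ is Noetherian. The ideal $I_2^m$ is invariant under $\Aut(\g)$ and contained in $I_0$. Take $E=U(\g)/I_2^m$.
\end{proof}

Call $(w,w')$ \emph{weakly admissible} if, for some $\theta\in\Aut(G)$, the equalities \eqref{ADM} hold after applying $\rho$.

\begin{lemm}\label{WEAK}
Weak admissibility is decidable. A weakly admissible pair determines $\theta$, and the matrix of $\theta$ on $E$ can be computed from the pair, in a fixed finitely generated field.
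\end{lemm}

\begin{proof}
The linear span of $\rho(\Gamma)$ is a subalgebra which contains $\rho(G)$, hence $\g$; so it is $E$. Choose words $u_j$ such that the $u_j(\rho\gamma)$ form a basis of $E$. Let $T_w$ be the linear map which sends $u_j(\rho\gamma)$ to $u_j(w(\rho\gamma))$. If $\theta$ is as in the definition, its extension to $E$ must be $T_w$. Therefore $(w,w')$ is weakly admissible if and only if $T_w$ is an algebra automorphism which preserves $\g$, its inverse is $T_{w'}$, and
$$T_w(\rho\gamma)=w(\rho\gamma),\qquad T_{w'}(\rho\gamma)=w'(\rho\gamma).$$
These conditions are checked by finitely many operations in the field generated by the structure constants of $E$, the coordinates of a basis of $\g$, and those of the $\rho(\gamma_i)$. That field is a finite extension of some $\Q(t_1,\dots,t_s)$, so its operations and its equality are effective.
\end{proof}

\subsection{The semisimple part}
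A linear representation may fail to see the centre of a simply connected semisimple group. Computing in that centre involves the order of $\R$, which need not be effective on our field. We avoid this difficulty by deforming the generators to algebraic ones.

Let $\Ralg$ be the field of real algebraic numbers. We use the following standard facts about a semialgebraic set defined over $\Ralg$ \cite{BCR}, \cite[Ch.~III]{DK}. Its connected components are path connected, are defined over $\Ralg$, and contain algebraic points. Every homotopy class of paths between algebraic points contains a semialgebraic path defined over $\Ralg$. A null-homotopic semialgebraic loop defined over $\Ralg$ has a null-homotopy of the same kind.

\begin{lemm}\label{CENTRE}
Let $S$ be a simply connected semisimple Lie group, and let $\delta\in S^r$ generate a dense subgroup. Consider the pairs $(w,w')$ for which there is $\sigma\in\Aut(S)$ with
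$$\Ad\sigma(\delta)=\Ad w(\delta),\qquad\Ad\sigma\inv(\delta)=\Ad w'(\delta).$$
There is an algorithm which, given such a pair, halts if and only if $\sigma(\delta)=w(\delta)$.
\end{lemm}

\begin{proof}
The Lie algebra $\s$ of $S$ has a basis with rational structure constants \cite{BOREL}. The unital algebra $D\subset\End(\s)$ generated by $\ad\s$ is then defined over $\Q$, and it is spanned by the group generated by $x=\Ad\delta$. Choose words $v_j$ such that the $v_j(x)$ form a basis of $D$. Let $Y$ be the set of $y\in(\Ad S)^r$ such that the $v_j(y)$ form a basis of $D$ and every rational polynomial vanishing at $x$ vanishes at $y$. Since $\Ad S$ is the identity component of $\Aut(\s)$, the set $Y$ is semialgebraic over $\Ralg$. Fix a path $x(t)$ in $Y$ from $x(0)=x$ to an algebraic point $x(1)$, and lift it to a path $\delta(t)$ in $S^r$ starting at $\delta$. These choices do not depend on $(w,w')$.

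For $y\in Y$, let $T(y)$ and $T'(y)$ be the linear maps of $D$ which send $v_j(y)$ to $v_j(w(y))$ and to $v_j(w'(y))$, respectively. Their entries are rational functions of $y$ over $\Q$, whose denominators do not vanish on $Y$. At $y=x$ they are the conjugations by the differentials of $\sigma$ and $\sigma\inv$. So the following assertions hold at $x$:
\begin{itemize}
\item $T(y)$ is multiplicative and preserves $\ad\s$;
\item $T(y)T'(y)=\id$;
\item $T(y)y_i=w_i(y)$ for all $i$.
\end{itemize}
They are rational identities over $\Q$, so they hold on all of $Y$.

The restriction of $T(x(t))$ to $\ad\s$ thus integrates to $\sigma_t\in\Aut(S)$, depending continuously on $t$, with $\sigma_0=\sigma$. As $\ad\s$ generates $D$, the map $T(x(t))$ is the conjugation by the differential of $\sigma_t$. Consequently
$$z_i(t)=\sigma_t(\delta_i(t))\inv\,w_i(\delta(t))$$
belongs to the centre of $S$. The centre is discrete, so $z_i(0)=z_i(1)$.

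Represent each $\delta_i(1)$, once and for all, by a semialgebraic path $c_i$ over $\Ralg$ going from the identity to $x_i(1)$ in $\Ad S$. Then $z_i(1)$ is represented by the loop
$$s\mapsto\bigl(T(x(1))\,c_i(s)\bigr)\inv\,w_i(c_1(s),\dots,c_r(s)).$$
This loop is semialgebraic over $\Ralg$, and a formula for it can be computed from $w$. We have $\sigma(\delta)=w(\delta)$ if and only if these $r$ loops are null-homotopic. The algorithm searches through all formulas over $\Ralg$ for null-homotopies, testing each candidate by Tarski's decision procedure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}(1)]
Let $S=G/\Rad G$, and let $\delta$ be the image of $\gamma$. The kernel of $\rho$ is discrete, hence central. So a weakly admissible pair satisfies the hypothesis of Lemma \ref{CENTRE}, with $\sigma$ induced by $\theta$. By Lemma \ref{ADO} the map $G\to E^\times\times S$ is injective. Hence the pair is admissible if and only if $\sigma(\delta)=w(\delta)$ and $\sigma\inv(\delta)=w'(\delta)$. By Lemmas \ref{WEAK} and \ref{CENTRE}, the admissible pairs can be recursively enumerated.

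Take them as generators of $\Out_\Gamma(G)$. A word in these generators has a computable matrix on $E$. It is trivial in $\Out_\Gamma(G)$ if and only if this matrix is the conjugation by $u(\rho\gamma)$ for some word $u$. So the set of all relators is recursively enumerable.
\end{proof}

\section{Realization of recursively presented groups}\label{REAL}

\begin{rema}
Bumagin and Wise \cite{BW} used a Rips construction to realize every countable group as the outer automorphism group of a finitely generated group. Logan \cite{LOGAN} combined their construction with a form of Higman's theorem. For $Q$ finitely generated and recursively presented, he realized $Q$ or $Q\times\Z_2$ with a finitely generated residually finite group. We also combine the theorems of Higman and Rips. Here, however, the group must be dense in a connected Lie group, and this forces a passage to a subgroup of finite index whose automorphisms we do not know. We shall eliminate the unwanted ones by a fibre product over a hyperbolic quotient. Fibre products of this kind were used for another purpose by H.~Bass and A.~Lubotzky \cite{BL}.
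\end{rema}

\subsection{Normalizers in a finitely presented group}

\begin{prop}\label{HIGMAN}
There is a finitely presented group $\Pi$ with the following property. For every subgroup $\Pi_1$ of finite index and every recursively presented group $Q$, there is a two-generator subgroup $S\subset\Pi_1$ with $N_{\Pi_1}(S)/S\cong Q$.
\end{prop}

\begin{proof}
We use three embedding theorems. A recursively presented group embeds in a recursively presented two-generator group, its generators going to a computable sequence of words \cite[IV.3]{LS}. A finitely generated recursively presented group embeds in a finitely presented group \cite{HIG}. A finitely presented group embeds in a finitely presented group with no proper subgroup of finite index \cite{BRI1}.

Let $Q_0,Q_1,\dots$ be the groups given by an effective list of all recursive presentations. Embed their free product in a two-generator group $U$ by the first theorem. The multiple HNN extension
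$$U_1=\langle U,g_0,g_1,\dots\mid[g_j,Q_j]=1\text{ for all }j\rangle$$
is recursively presented, and $U\cap g_jUg_j\inv=Q_j$ by Britton's lemma. Embed $U_1$ in a finitely presented group $U_2$ with no proper subgroup of finite index, and put
$$\Pi=\langle U_2,s\mid[s,U]=1\rangle.$$
This group is finitely presented, because $U$ is finitely generated.

The subgroup $\Pi_1$ contains $U_2$ and $s^m$ for some $m\geq1$. Let $Q=Q_j$ and $g=g_j$, and let $S\subset\Pi_1$ be generated by $a=s^m$ and $b=gs^{2m}g\inv$. The group $Q_j\subset\Pi_1$ centralizes $S$. It suffices to prove that $N_\Pi(S)=S\times Q_j$.

The Bass--Serre tree of $\Pi$ has an oriented edge $xU$ from $xU_2$ to $xsU_2$ for each $x\in\Pi$. Let $v$ be the vertex $U_2$. The segments $[v,av]$ and $[v,bv]$ are positively oriented, of lengths $m$ and $2m$. The edges at $v$ of these segments and of $[a\inv v,v]$ and $[b\inv v,v]$ are
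$$U,\quad gU\quad\text{(outgoing)},\qquad s\inv U,\quad gs\inv U\quad\text{(incoming)}.$$
They are distinct, because $g\notin U$. Consider the rose with two oriented petals of lengths $m$ and $2m$. The natural map from its universal cover to the tree is locally injective, hence injective. So $S$ is free on $a,b$, it acts freely on its minimal subtree, and the quotient is that rose.

An element $x\in N_\Pi(S)$ preserves the minimal subtree and induces an automorphism of the oriented rose. This automorphism is the identity, since the petals have different lengths. After multiplying $x$ by an element of $S$, we may therefore suppose that it fixes $v$ and the edges $U$ and $gU$. Then $x\in U\cap gUg\inv=Q_j$. Finally, $S\cap Q_j=1$ because $Q_j$ fixes $v$.
\end{proof}

\subsection{A Rips construction in a compact group}
Hyperbolic groups are meant in the sense of Gromov. We say that a group \emph{splits} if it is a nontrivial amalgam or an HNN extension over a trivial or infinite cyclic subgroup. We shall use four known results.

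\begin{enumerate}
\item[(H1)] Every finitely presented group is the quotient of a hyperbolic group by a finitely generated normal subgroup \cite{RIPS}. The hyperbolic group can be chosen to have a torsion-free subgroup of finite index which embeds in a finitely generated right-angled Coxeter group \cite{HW,WISE,AGOL,DJ}.
\end{enumerate}
In the other three, $\Omega$ is a torsion-free hyperbolic group and $A\subset\Omega$ is a finitely generated non-elementary subgroup.
\begin{enumerate}
\item[(H2)] If $A$ does not split, there are only finitely many injective morphisms $A\to\Omega$ up to conjugation in $\Omega$ \cite[Lemma 7.2]{GW}.
\item[(H3)] A morphism $\beta\colon A\to\Omega$ such that $\beta(a)$ is conjugate to $a$ in $\Omega$ for every $a\in A$ is the conjugation by an element of $\Omega$ \cite[Theorem 1.2]{BV}.
\item[(H4)] Given a finite subset of $\Omega$, there is an epimorphism $q\colon\Omega\to T$ onto a non-elementary torsion-free hyperbolic group such that $q(A)=T$ and non-conjugate elements of the subset have non-conjugate images \cite[Theorem 2]{OLS}; see also \cite[Theorem 1]{MIN}.
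\end{enumerate}

\begin{lemm}\label{RIPSLEMMA}
Let $\Pi$ be finitely presented. There are a compact connected simple Lie group $G_1$ with trivial centre, a torsion-free hyperbolic subgroup $\Omega\subset G_1$, and a finitely generated normal subgroup $A$ of $\Omega$ such that:
\begin{enumerate}
\item $\Omega/A$ is isomorphic to a subgroup of finite index of $\Pi$;
\item $A$ is non-elementary, is dense in $G_1$, and does not split.
\end{enumerate}
\end{lemm}

\begin{proof}
Apply (H1) to $\Pi\times\Z^2$. We get a torsion-free hyperbolic subgroup $\Omega$ of a right-angled Coxeter group $W$, and a morphism $\Omega\to\Pi\times\Z^2$ with finitely generated kernel $N$ and image of finite index. These properties pass to subgroups of finite index of $\Omega$.

The group $W$ embeds in some $O(n)$, by an argument of Agol (see \cite{DOUBA}) which we recall. Let $B_t$ be the symmetric matrix with diagonal entries $1$, whose other entries are $0$ for commuting generators and $-t$ for the remaining pairs. The reflections $v\mapsto v-2B_t(v,e_i)e_i$ define a representation of $W$ over $\Z[t]$. For $t=1$ it is the faithful representation of Tits, so it is faithful for every transcendental $t$. For small $t$, the form $B_t$ is positive definite.

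Passing to a subgroup of finite index, we may suppose that the closure $C$ of $\Omega$ in $O(n)$ is connected. Since the image of $\Omega$ contains $\Z^2$, the group $\Omega$ is non-elementary and $N\neq1$. Thus $\Omega$ has trivial centre and $N$ is not cyclic. Moreover, two nontrivial normal subgroups of $\Omega$ always intersect nontrivially, because $\Omega$ contains no $\Z^2$. It follows that $\Omega$ embeds in $C/Z(C)$, which is a product of simple groups with trivial centre, and that its projection to one factor $G_1$ is injective. The image is dense in $G_1$, and therefore so is each of its nontrivial normal subgroups.

Let $A$ be the kernel of $\Omega\to\Pi$. Then $A/N\cong\Z^2$, so $A$ is finitely generated, non-elementary and dense. That it does not split follows from a standard argument; compare \cite[Lemma 3.1]{BRI2}. Suppose that $A$ acts minimally on a tree having at least one edge, without inversions and with cyclic edge stabilizers. If $N$ fixed a vertex, its fixed subtree would be the whole tree, and $N$ would be cyclic. So the finitely generated group $N$ has a unique minimal subtree, with finitely many orbits of edges. This subtree is invariant under $A$, so it is the whole tree. Then $A/N\cong\Z^2$ acts with cyclic stabilizers on the finite set of $N$-orbits of edges, which is impossible.
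\end{proof}

\subsection{Eliminating automorphisms}

\begin{lemm}\label{FREE}
For every $r\geq3$, the group $SO(3)$ contains a dense free subgroup $F$ of rank $r$ which is its own normalizer.
\end{lemm}

\begin{proof}
Each word $w$ in the free group $F_r$ defines an analytic function $\tr w$ on the connected manifold $SU(2)^r$, which is Zariski dense in $SL_2(\C)^r$. If $w\neq1$, then $(\tr w)^2$ is not identically $4$, because $SL_2(\C)$ contains Schottky groups of rank $r$.

Suppose that $\beta\in\Aut(F_r)$ satisfies $(\tr\beta(w))^2=(\tr w)^2$ identically, for every $w$. Then $\tr\beta(w)=\pm\tr w$, and evaluation at the trivial representation shows that the sign is $+$. By a theorem of Horowitz \cite{HOR}, an automorphism of $F_r$, $r\geq3$, which preserves all $SL_2(\C)$-characters is inner.

By Baire's theorem, there is therefore a point of $SU(2)^r$ at which $(\tr w)^2\neq4$ for all $w\neq1$, and at which every non-inner automorphism changes some $(\tr w)^2$. Its image in $SO(3)^r$ generates a free group $F$ of rank $r$. This group is dense, because the proper closed subgroups of $SO(3)$ are virtually abelian. An element normalizing $F$ preserves squared traces, so it induces an inner automorphism of $F$. As $F$ has trivial centralizer, that element belongs to $F$.
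\end{proof}

\begin{prop}\label{RIGID}
Let $\Pi$ be finitely presented. There are a compact connected Lie group $G$ with trivial centre, a subgroup $\Lambda\subset G$, and a finitely generated normal subgroup $\Delta$ of $\Lambda$, dense in $G$, such that:
\begin{enumerate}
\item $\Lambda/\Delta$ is isomorphic to a subgroup of finite index of $\Pi$;
\item for every subgroup $\Gamma$ with $\Delta\subset\Gamma\subset\Lambda$, each element of $\Aut_\Gamma(G)$ is the conjugation by an element of $\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $A\subset\Omega\subset G_1$ as in Lemma \ref{RIPSLEMMA}. By (H2), the injective morphisms $A\to\Omega$ which are not conjugate to the inclusion fall into finitely many conjugacy classes. Let $\beta_1,\dots,\beta_l$ represent them. By (H3), there are $a_j\in A$ such that $\beta_j(a_j)$ is not conjugate to $a_j$. By (H4), there is an epimorphism $q\colon\Omega\to T$ with $q(A)=T$ such that
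\begin{equation}\label{NONCONJ}
q(\beta_j(a_j))\text{ is not conjugate to }q(a_j),\qquad1\leq j\leq l.
\end{equation}
Being non-elementary, torsion-free and hyperbolic, $T$ is finitely presented and has trivial centre. Choose $F\subset SO(3)$ as in Lemma \ref{FREE}, of rank large enough for there to be an epimorphism $p\colon F\to T$ with nontrivial kernel. Put $G=G_1\times SO(3)$ and
$$\Lambda=\{(\omega,f)\in\Omega\times F\colon q(\omega)=p(f)\},\qquad\Delta=\Lambda\cap(A\times F).$$
Then $\Lambda/\Delta\cong\Omega/A$, which gives (1).

The group $\Delta$ projects onto $F$, and onto $A$ with kernel $1\times\ker p$. As $T$ is finitely presented, $\ker p$ is the normal closure in $F$ of a finite set. This set, together with lifts of generators of $A$ and of $F$, generates $\Delta$. The nontrivial normal subgroup $\ker p$ of $F$ is dense in $SO(3)$, and $A$ is dense in $G_1$. So $\Delta$ is dense in $G$.

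Now let $\Delta\subset\Gamma\subset\Lambda$ and $\theta\in\Aut_\Gamma(G)$. The projections of $\Gamma$ to the two factors are $F$ and a group $A_1$ with $A\subset A_1\subset\Omega$. They are not isomorphic, because $A$ does not split and so is not free. Hence $\theta$ does not exchange the two simple factors of $G$. We can write $\theta=(\theta_1,\theta_2)$, with $\theta_1(A_1)=A_1$ and $\theta_2(F)=F$. Every automorphism of $SO(3)$ is inner, so $\theta_2$ is the conjugation by some $f\in F$.

Given $a\in A$, choose $f'\in F$ with $(a,f')\in\Delta$. Since $\theta(a,f')\in\Lambda$, we obtain
\begin{equation}\label{INNER}
q(\theta_1(a))=p(f)\,q(a)\,p(f)\inv,\qquad a\in A.
\end{equation}
By \eqref{NONCONJ} and \eqref{INNER}, the injective morphism $\theta_1|_A\colon A\to\Omega$ is not conjugate to any $\beta_j$. It is therefore the conjugation by some $\omega\in\Omega$, and by density so is $\theta_1$. Then \eqref{INNER} shows that $p(f)\inv q(\omega)$ centralizes $q(A)=T$, so it is trivial. Thus $(\omega,f)\in\Lambda$, and $\theta$ is the conjugation by this element.
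\end{proof}

\subsection{The foliations}

\begin{proof}[Proof of Theorem \ref{MAIN}(2)]
Apply Proposition \ref{RIGID} to the group $\Pi$ of Proposition \ref{HIGMAN}, and put $\Pi_1=\Lambda/\Delta$. Suppose that $\Delta$ has $d$ generators, and let $\Sigma$ be the closed orientable surface of genus $d+2$. None of these objects depends on $Q$.

Given $Q$, choose $S\subset\Pi_1$ by Proposition \ref{HIGMAN}. Let $\Gamma\subset\Lambda$ be its preimage, and let $N=N_\Lambda(\Gamma)$. Then $\Gamma$ is dense in $G$, it has $d+2$ generators, and $N/\Gamma\cong Q$.

Choose an epimorphism $\pi_1(\Sigma)\to\Gamma$ which factors through a free group of rank $d+2$, and form the suspension
$$M=\pi_1(\Sigma)\backslash(\widetilde\Sigma\times G).$$
This principal $G$-bundle over $\Sigma$ is pulled back from a wedge of circles. It is trivial because $G$ is connected, so $M\cong\Sigma\times G$. The left invariant Maurer--Cartan form of $G$ descends to $M$ and defines a $\g$-Lie foliation $\F$. The leaves are the images of the surfaces $\widetilde\Sigma\times\{g\}$. They are dense, and $M/\F=\Gamma\backslash G\cong G/\Gamma$.

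Apply Corollary \ref{DENSE} to the universal cover of $G$, whose automorphisms all descend to $G$. It shows that every diffeomorphism of $G/\Gamma$ is induced by an element of $\Aut_\Gamma(G)$ followed by a left translation. By Proposition \ref{RIGID}, $\Aut_\Gamma(G)$ consists of the conjugations by elements of $N$. So the morphism
$$G\times(N/\Gamma)\to\Diff(G/\Gamma),\qquad(a,n\Gamma)\mapsto\bigl(g\Gamma\mapsto agn\inv\Gamma\bigr),$$
is onto. If $(a,n\Gamma)$ is in its kernel, then $g\inv ag$ belongs to the countable set $\Gamma n$ for all $g\in G$. As $G$ is connected, $a$ is central, so $a=e$ and $n\in\Gamma$. Finally, by Lemmas \ref{LIFT} and \ref{THETA}, along any plot of $\Diff(G/\Gamma)$ the class $n\Gamma$ is locally constant and $a$ is smooth. Hence $\Diff(M/\F)\cong G\times Q$ as diffeological groups.
\end{proof}

\begin{rema}
The proof gives no useful bound for $\dim G$. We do not know which Lie algebras $\g$ realize all recursively presented groups. By Theorem \ref{LINEAR}, linear foliations on tori do not.
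\end{rema}

\end{document}
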